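\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\su}{{\tilde u}}
\newcommand{\sd}{{\tilde d}}
\newcommand{\Z}{{\cal Z}}

\begin{document}

\title{\bf Can $R$-parity violating couplings hide each other from lepton and hadron colliders?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It has been argued, for a special pattern of $R$-parity violating couplings, that a squark resonance at HERA implies a signal at either a lepton or a hadron collider. We prove a statement of this kind for arbitrary complex values of all 36 trilinear lepton-number violating couplings. At tree level, one combination of untagged $e^+e^-\to q\bar q'$ measurements at two energies exceeds a positive weighted sum of the squared electron--quark--squark couplings, for squarks above a low mass threshold. A three-energy sum rule removes the threshold and also holds for the Drell--Yan process with any parton densities. At high luminosity, cancellations can weaken the coupling reach of untagged dijets by a factor of 2.17, but not by more than 2.19. With statistical errors only, FCC-ee would reach $|\lambda'_{1jk}|=0.29\,m_{\tilde q}/{\rm TeV}$ for all nine couplings at once, for squarks above 1~TeV.
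\end{abstract}

\section{Introduction}

The high-$Q^2$ events reported by H1 and ZEUS in 1997~\cite{hera} were widely interpreted as a 200~GeV squark with $R$-parity violating couplings~\cite{alt,krsz}. Belyaev and Gladyshev~\cite{bg} argued that such a squark would be accompanied by an excess of either $b\bar b$ pairs at LEP200 or single top quarks at the Tevatron. They took almost all $\lambda'$ couplings equal and fixed the slepton mass at 200~GeV. The anomaly disappeared with more data~\cite{h1final}, but the question behind that work remains: does an electron--quark--squark coupling force a signal at other machines, whatever the other parameters are?

We consider the Minimal Supersymmetric Standard Model with the additional superpotential
\begin{equation}
W=\tfrac12\lambda_{ijk}L_iL_jE^c_k+\lambda'_{ijk}L_iQ_jD^c_k ,
\end{equation}
written in the basis of diagonal up-quark masses. The squark mass eigenstates, labelled by $n$, couple to the electron through
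\begin{equation}
{\cal L}=-\sum_{n\in\su}y_{nk}\,\su_n\,\bar d_{kR}e_L
-\sum_{n\in\sd}y_{nj}\,\sd^{\,*}_n\,\overline{(e_L)^C}u_{jL}+{\rm h.c.}
\end{equation}
The flavour vectors $y_n$ are the $\lambda'_{1jk}$ rotated by the squark mixing matrices, which we leave arbitrary. Unitarity gives $\sum_{n\in\su}|y_n|^2=\sum_{jk}|\lambda'_{1jk}|^2$.

Collider limits are normally derived for one coupling, or one product, at a time~\cite{barbier}. This is the case for squark exchange at LEP~\cite{l3}, for slepton resonances~\cite{slep}, for Drell--Yan tails~\cite{bansal,cms} and for the latest survey of LHC coverage~\cite{abc}. The FCC-ee projections of~\cite{gtv} likewise take one operator at a time. Table~\ref{limits} gives representative numbers. Sessolo, Tahir and McKay~\cite{stm} varied several couplings together in low-energy processes and found, in their examples, bounds weaker by up to a factor of two. We know of no collider bound on all the $\lambda'_{1jk}$ that has been shown to survive in the full parameter space.

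\begin{table}[htb]
\centering
\begin{tabular}{l|cccccc}
$ijk$ & $11k$ & $121$ & $122,\,123$ & $131$ & $132$ & $133$\\ \hline
limit & $0.19^{a}$ & $0.43^{b}$ & $0.43^{b}$ & $0.19^{c}$ & $0.97^{d}$ & $1.18^{d}$\\
LHC, 3~ab$^{-1}$ & 0.07 & 0.10 & 0.58 & 0.11 & 0.91 & 1.12
\end{tabular}
\caption{\label{limits} Single-coupling limits and projections for $|\lambda'_{1jk}|$ with 1~TeV squarks, from~\cite{bansal}: a) monoleptons; b) charged-current universality; c) atomic parity violation; d) dileptons. Neutrino masses give a much stronger limit on $\lambda'_{133}$, which depends on sbottom mixing.}
\end{table}

The aim of this letter is to supply such a bound. The main results are the inequalities (\ref{main}) and (\ref{second}) and the sum rule (\ref{hex}). They make no assumption on flavour structure, phases, slepton masses or decay widths.

Several ingredients are known. The squark amplitudes and their destructive interference with the Standard Model (SM) are taken from~\cite{krsz}, and sneutrino exchange in quark pair production was studied in~\cite{efp}. Angular weights have been used to separate spins~\cite{opp} and to test positivity~\cite{mom}. The new step is a comparison of energies that controls all terms quadratic in the new amplitudes, for any number of exchanged particles.

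All calculations are analytic and at tree level, with unpolarized beams and massless external fermions. We neglect the $Z$ width and bilinear $R$-parity violation. The weak mixing angle is understood to come from $Z$-pole data, since $\lambda_{12k}$ shifts the Fermi constant.

\section{$R$-parity violation at HERA and in the crossed channel}

A narrow squark formed on a parton with density $q_k$ has the $ep$ cross section $\pi|y_{nk}|^2q_k(m_n^2/s)/4s$~\cite{brw}. An observed resonance therefore gives a lower bound on one $|y_n|$, whatever its branching ratios are.

This alone does not imply either signal of~\cite{bg}. If only $\lambda'_{121}$ is non-zero, the resonance $e^+d\to\tilde c$ is present. However, no $R$-violating vertex contains a top quark, joins an electron to a $b$ quark, or joins a sneutrino to $e^+e^-$. Both signals then vanish. A general argument has to use the vertex $y_n$ itself.

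We therefore study $e^+e^-\to q\bar q'$, summed over all pairs of $u,d,s,c,b$. From now on the top component of $y_n$ is dropped for $n\in\sd$. With $x=-t/s=(1-\cos\theta)/2$,
\begin{equation}
\frac{d\sigma}{dx}=\frac{3\pi\alpha^2}{s}\Big\{S(s)+\sum_{q,q'}\big[(1-x)^2(|f_{LL}|^2+|f_{RR}|^2)+x^2(|f_{LR}|^2+|f_{RL}|^2)\big]\Big\}.
\label{xs}
\end{equation}
Here $S$ collects all $s$-channel scalars. They require equal $e^-$ and $e^+$ helicities, so they do not interfere with the other graphs. We use only that $S\ge0$ and that $S$ does not depend on $x$.

The SM amplitudes are flavour diagonal:
\[
f_{hh'}=Q_eQ_q+\frac{g^e_hg^q_{h'}}{s_W^2c_W^2}\,\chi,\qquad
g=I_3-Qs_W^2,\qquad \chi=\frac{s}{s-M_Z^2}.
\]
Squarks change only two of them (eq.~(5) of the first paper in~\cite{krsz}). As matrices in flavour space,
\begin{equation}
f^d_{LR}=a_\su-X_\su(x),\qquad f^u_{LL}=-a_\sd+X_\sd(1-x),\qquad
X_{\tilde q}(x)=\frac{s}{8\pi\alpha}\sum_{n\in\tilde q}\frac{y_ny_n^\dagger}{m_n^2+sx}.
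\label{amp}
\end{equation}
For $s_W^2=0.231$ and $M_Z=91.19$~GeV,
\begin{equation}
a_\su=\tfrac13-0.1166\,\chi,\qquad a_\sd=\tfrac23+0.5240\,\chi .
\label{a}
\end{equation}
Both are positive for $\sqrt s>114$~GeV, which we assume throughout. We write $a_n$ for the one that belongs to squark $n$, and define
\[
z_n=\frac{s}{m_n^2},\qquad \xi_n=\frac{|y_n|^2z_n}{8\pi\alpha},\qquad
\omega_{nn'}=\frac{|y_n^\dagger y_{n'}|^2}{|y_n|^2|y_{n'}|^2},
\]
with $\omega_{nn'}=0$ for squarks of different charge. Squarks with $y_n=0$ are omitted. The flavour directions and phases enter only through $0\le\omega_{nn'}\le1$.

Without charge tagging, only the part of (\ref{xs}) symmetric under $x\to1-x$ is measured. We may thus reflect the $\sd$ terms, and the deviation of the curly bracket from the SM becomes
\begin{equation}
\Delta(s,x)=S+\sum_{n,n'}\frac{\omega_{nn'}\xi_n\xi_{n'}\,x^2}{(1+z_nx)(1+z_{n'}x)}
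-2\sum_n\frac{a_n\xi_n\,x^2}{1+z_nx}.
\label{delta}
\end{equation}

This formula shows two ways to hide a squark. First, $S$ can fill the deficit in the total rate. Second, a single heavy squark ($z\to0$) with $\xi=2a$ only reverses the sign of an amplitude, and leaves the whole angular distribution at that energy unchanged. For $\su$ exchange at 240~GeV this happens at $|y|=1.16\,m/{\rm TeV}$. We thus need both angular information and more than one energy.

\section{Implication for lepton and hadron colliders}

We begin with two observables: the total cross section $\sigma$ and the moment $M=\int P_2(\cos\theta)\,d\sigma$, where $P_2=1-6x+6x^2$. In the SM, $\sigma=\pi\alpha^2\Omega/s$ and $M=\sigma/10$, with $\Omega$ the sum of $|f_{hh'}|^2$ over helicities and five flavours. Define
\begin{align}
D_0&=\Omega\Big(\frac{\sigma}{\sigma_{SM}}-1\Big)=3\int_0^1\Delta\,dx ,\nonumber\\
D_2&=\Omega\Big(\frac{M}{M_{SM}}-1\Big)=30\int_0^1P_2\,\Delta\,dx .
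\end{align}
From (\ref{delta}),
\begin{align}
D_0&=3S+\sum_{n,n'}\omega_{nn'}\xi_n\xi_{n'}B(z_n,z_{n'})-2\sum_na_n\xi_nB(z_n),\label{d0}\\
D_2&=\sum_{n,n'}\omega_{nn'}\xi_n\xi_{n'}A(z_n,z_{n'})-2\sum_na_n\xi_nA(z_n),\label{d2}
\end{align}
where $A(z)=A(z,0)$, $B(z)=B(z,0)$ and
\[
A(z,z')=\int_0^1\frac{30P_2\,x^2\,dx}{(1+zx)(1+z'x)},\qquad
B(z,z')=\int_0^1\frac{3x^2\,dx}{(1+zx)(1+z'x)} .
\]

We need to compare these kernels for all masses. The identity
\begin{equation}
\frac1{(1+zx)(1+z'x)}=\frac1{z-z'}\int_{z'}^z\frac{d\zeta}{(1+\zeta x)^2}
\label{avg}
\end{equation}
shows that each kernel is the average of its diagonal values between $z'$ and $z$. In particular,
\begin{equation}
A(z,z)=\frac{d}{dz}\,[zA(z)],\qquad A(z,z')=\frac{zA(z)-z'A(z')}{z-z'} .
\label{dd}
\end{equation}

Since $P_2=\frac12[x^2(1-x)^2]''$, two integrations by parts give
\[
A(z)=30\int_0^1\frac{x^2(1-x)^2}{(1+zx)^3}\,dx .
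\]
Put $\beta=z/(2+z)$ and $v=2x-1$, so that $1+zx=(1+\beta v)/(1-\beta)$. With the weight $30x^2(1-x)^2$, odd powers of $v$ average to zero and $v^{2j}$ averages to $15/[(2j+1)(2j+3)(2j+5)]$. Hence
\begin{equation}
A(z)=(1-\beta)^3\sum_{j\ge0}h_j\beta^{2j},\qquad h_j=\frac{15(j+1)}{(2j+3)(2j+5)} .
\label{series}
\end{equation}
The coefficients $h_j=1,\frac67,\frac57,\dots$ decrease, because $h_{j+1}/h_j=(2j^2+7j+6)/(2j^2+9j+7)$. Insert (\ref{series}) in (\ref{dd}), use $d\beta/dz=(1-\beta)^2/2$, and regroup:
\[
\frac{A(z,z)}{(1-\beta)^3}=1-\sum_{j\ge0}(2j+3)\beta^{2j+1}(h_j-\beta h_{j+1}).
\]
Every term of the sum is non-negative. Keeping only $j=0,1$ bounds the right side from above by
\[
(1-\beta)^3-\tfrac17\beta^2(3+23\beta-25\beta^2).
\]
The last bracket is concave and equals 3 and 1 at $\beta=0$ and 1, so it is positive. Together with the first term of (\ref{series}), this proves
\begin{equation}
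A(z)\ge(1+z/2)^{-3},\qquad A(z,z)\le(1+z/2)^{-6}.
\label{key}
\end{equation}

We draw three consequences from (\ref{key}). First, $(zA)'\le A^2$, so $1/(zA)-1/z$ is non-decreasing. Comparing its values at $z$ and $z'$ and using (\ref{dd}) gives
\begin{equation}
A(z,z')\le A(z)A(z').
\label{fact}
\end{equation}

Second, Jensen's inequality with the density $3x^2$ gives $B(z,z)\ge(1+3z/4)^{-2}$. For $r>1$ define
\begin{equation}
c=\max_{z\ge0}\frac{(1+3rz/4)^2}{(1+z/2)^6}=
\begin{cases}1,&r\le2,\\ 4r^6/(3r-2)^4,&r\ge2.\end{cases}
\end{equation}
The maximum lies at $z=\max(0,1-2/r)$. Then $A(z,z)\le c\,B(rz,rz)$, and averaging as in (\ref{avg}) yields
\begin{equation}
A(z,z')\le c\,B(rz,rz').
\label{dom}
\end{equation}

Third, averaging $A(\zeta,\zeta)\le(1+\zeta)^{-2}$ over $[0,z]$ gives $A(z)\le1/(1+z)$. Jensen's inequality for the concave function $x/(1+zx)$, with the density $2x$, bounds $B(z)$. We obtain
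\begin{equation}
A(z),\ B(z)\ \le\ (1+2z/3)^{-1}.
\label{upper}
\end{equation}

Now take two energies, $s_2=rs_1$, and form the observable
\begin{equation}
V=\frac{c}{r^2}\,D_0(s_2)-D_2(s_1).
\end{equation}
Both $\xi_n$ and $z_n$ are proportional to $s$. With their values at $s_1$,
\begin{align*}
V=\frac{3c}{r^2}S(s_2)&+\sum_{n,n'}\omega_{nn'}\xi_n\xi_{n'}\big[cB(rz_n,rz_{n'})-A(z_n,z_{n'})\big]\\
&+2\sum_n\xi_n\Big[a_n(s_1)A(z_n)-\frac cr\,a_n(s_2)B(rz_n)\Big].
\end{align*}
The first line is non-negative by (\ref{dom}). Applying (\ref{key}) and (\ref{upper}) to the second line gives our main result,
\begin{equation}
\boxed{\;V\ge\sum_n\frac{2\,G_n\,\xi_n}{1+2rz_n/3},\qquad
G_n=a_n(s_1)\frac{1+2rz_n/3}{(1+z_n/2)^3}-\frac cr\,a_n(s_2).\;}
\label{main}
\end{equation}

For $\sqrt{s_1}=160$~GeV and $\sqrt{s_2}=240$~GeV we have $r=9/4$ and $c/r=0.4531$. The factor $(1+3z/2)/(1+z/2)^3$ decreases with $z$. It equals 0.574 at $m=125$~GeV and 0.852 at $m=200$~GeV. With the values of $a_n$ in table~\ref{input}, all $G_n$ are therefore positive for $m_n\ge125$~GeV, and
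\begin{equation}
G_\su\ge0.047,\qquad G_\sd\ge0.64\qquad{\rm for}\ m_n\ge200\ {\rm GeV}.
\label{G}
\end{equation}
Every such squark that couples to the electron thus forces $V>0$. No other coupling, however large, can lower this bound.

A companion inequality holds at each single energy. Let $T_{\tilde q}=\sum_{n\in\tilde q}\xi_nA(z_n)$. From (\ref{d2}), (\ref{fact}) and $0\le\omega_{nn'}\le1$,
\begin{equation}
\boxed{\;-D_2\ge T_\su(2a_\su-T_\su)+T_\sd(2a_\sd-T_\sd).\;}
\label{second}
\end{equation}
An arbitrary set of squarks of one charge therefore lowers $M$ at least as much as one contact interaction of strength $T_{\tilde q}$. This inequality is more sensitive than (\ref{main}), but it admits a second solution at large $T_{\tilde q}$. In the next section we use (\ref{main}) to exclude that solution.

With a third energy we can remove the mass threshold and include hadron colliders. Write $H=\Delta(s,x)+\Delta(s,1-x)$ as a function of $p=-t$ and $p'=-u$. Then (\ref{delta}) reads
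\begin{equation}
H(p,p')=2S(s)+F(p)+F(p')-\sum_n\frac{|y_n|^2}{4\pi\alpha}\,\phi_n(s)\big[\psi_n(p)+\psi_n(p')\big],
\label{H}
\end{equation}
where $s=p+p'$, $\phi_n=a_n/s$, $\psi_n=p^2/(m_n^2+p)$ and
\[
F(p)=\sum_{n,n'}\frac{\omega_{nn'}|y_n|^2|y_{n'}|^2\,p^2}{(8\pi\alpha)^2(m_n^2+p)(m_{n'}^2+p)} .
\]
Each term quadratic in the new amplitudes depends on only one Mandelstam variable. Such terms cancel in an alternating sum over a hexagon with sides of constant $s$, $t$ and $u$. This is the classical closure figure of web geometry~\cite{web}.

Take $(170~{\rm GeV})^2\le s_1<s_2<s_3<s_1+s_2$. Choose $b_+>b_->s_3$ with $b_++b_-=s_1+s_2+s_3$. For each permutation $(i,j,k)$, the point $(b_--s_i,\,b_+-s_j)$ is physical and has $s=s_k$. Summing with the sign $\epsilon_{ijk}$ removes $S$ and $F$ and leaves
\begin{equation}
\boxed{\;\sum_{i,j,k}\epsilon_{ijk}\,H(b_--s_i,\,b_+-s_j)=\sum_n\frac{|y_n|^2}{4\pi\alpha}\,K_n,\qquad K_n>0.\;}
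\label{hex}
\end{equation}
To prove the sign, suppress $n$, put $\rho(s)=\psi(b_+-s)-\psi(b_--s)$, and let a subscript $i$ denote the value at $s_i$. Then
\[
K=\sum_{i,j,k}\epsilon_{ijk}\,\rho_i\phi_k=(\rho_2-\rho_3)(\phi_1-\phi_2)-(\rho_1-\rho_2)(\phi_2-\phi_3).
\]
The function $\psi''=2m^4/(m^2+p)^3$ is positive and decreasing, so $\rho$ is decreasing and concave. By (\ref{a}), $\phi_\sd$ is decreasing and strictly convex. So is $\phi_\su$ when $0.1166\,\chi^3<1/3$, which holds above 170~GeV. Therefore
\[
\frac{\rho_2-\rho_3}{s_3-s_2}\ge\frac{\rho_1-\rho_2}{s_2-s_1}>0,\qquad
\frac{\phi_1-\phi_2}{s_2-s_1}>\frac{\phi_2-\phi_3}{s_3-s_2}>0 .
\]
Multiplying these inequalities gives $K>0$. Thus, for any squark masses, the left side of (\ref{hex}) vanishes only if all nine $\lambda'_{1jk}$ vanish.

At a hadron collider, each subprocess $q_k\bar q_l\to e^+e^-$ has the form (\ref{H}) separately, with an interference term only for $k=l$. Compare three beam energies at the same momentum fractions $x_1,x_2$ and a common factorization scale. At leading order the parton luminosities $\Phi_{kl}\ge0$ are then the same in the three runs. Up to the colour factor $1/9$, eq.~(\ref{hex}) holds with $|y_n|^2$ replaced by $\sum_k\Phi_{kk}|y_{nk}|^2$, whatever the parton densities are. The LHC energies 8, 13 and 13.6~TeV satisfy the condition $s_3<s_1+s_2$. So each type of collider is free of exact cancellations by itself. We make no claim of statistical power for (\ref{hex}), which is a third difference of the data.

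The same argument covers the leptonic couplings, if lepton-number violating sneutrino masses are neglected. Consider $e^+e^-\to\ell^-\ell'^+$ with $\ell,\ell'\in\{\mu,\tau\}$. Sneutrino exchange in the $t$ channel changes $f_{LR}$ through $\lambda_{i1k}$ and $f_{RL}$ through $\lambda_{ij1}$. Both amplitudes have the form of $f^d_{LR}$ in (\ref{amp}), with $3a_\su$ in place of $a_\su$, and $s$-channel exchange again enters only $S$. Hence (\ref{main}), (\ref{second}) and (\ref{hex}) hold with sneutrinos in place of squarks. This adds seven $\lambda_{ijk}$, so all 16 couplings that contain an electron superfield are covered.

\section{Implication for FCC-ee}

We now evaluate these inequalities for the FCC-ee luminosities~\cite{fcc}, placing the whole $WW$ run at 160~GeV. We use Born cross sections, full acceptance and statistical errors only. All squarks that couple to the electron are assumed to be at least as heavy as 200~GeV.

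\begin{table}[htb]
\centering
\begin{tabular}{c|ccccccc}
$\sqrt s$, GeV & $a_\su$ & $a_\sd$ & $\Omega$ & $\sigma$, pb & $L$, ab$^{-1}$ & $N$ & $s/8\pi\alpha$, TeV$^2$\\ \hline
160 & 0.1606 & 1.443 & 12.62 & 36.8 & 19.2 & $7.07\cdot10^8$ & 0.1304\\
240 & 0.1971 & 1.279 & 9.77 & 12.7 & 10.8 & $1.37\cdot10^8$ & 0.2934
\end{tabular}
\caption{\label{input} SM quantities and event numbers $N=L\sigma$, for $\alpha=1/128$.}
\end{table}

Define the expected significance of the two $|\cos\theta|$ distributions by
\[
\Z^2=\sum_{i=1,2}L_i\int\frac{(d\sigma-d\sigma_{SM})^2}{d\sigma_{SM}} .
\]
In the SM, $\langle P_2\rangle=1/10$ and $\langle P_2^2\rangle=8/35$. The errors are therefore $\delta D_0=\Omega/\sqrt N$ and $\delta D_2=\Omega\sqrt{160/(7N)}$, which give
\[
\delta V=2.28\cdot10^{-3},\qquad \delta D_2(s_2)=4.0\cdot10^{-3}.
\]
The Cauchy--Schwarz inequality implies
\begin{equation}
|V|\le\Z\,\delta V,\qquad \sum_{i=1,2}\Big(\frac{D_2(s_i)}{\delta D_2(s_i)}\Big)^2\le\Z^2 .
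\label{cs}
\end{equation}

Suppose that $\Z\le5$. By (\ref{upper}), (\ref{main}) and (\ref{G}),
\[
T_\su(s_2)+T_\sd(s_2)\le\frac{rV}{2\cdot0.047}<0.28 .
\]
Both terms in (\ref{second}) are then non-negative at $s_2$, so each is at most $0.004\,\Z$. The larger root of $T(2a-T)=0.004\,\Z$ exceeds 0.33 for both types of squark. Each $T_{\tilde q}$ must therefore lie below the smaller root. For $\Z\le2$, and in brackets for $\Z\le5$, this means
\begin{equation}
\sum_{n\in\su}\frac{|y_n|^2A(z_n)}{(m_n/{\rm TeV})^2}\le0.074\ (0.21),\qquad
\sum_{n\in\sd}\frac{|y_n|^2A(z_n)}{(m_n/{\rm TeV})^2}\le0.011\ (0.027),
\label{reach}
\end{equation}
with $z_n$ taken at 240~GeV. Any model that violates a bracketed bound has $\Z>5$.

For $m_n\ge1$~TeV, eq.~(\ref{key}) gives $A\ge0.918$. For unmixed squarks in this range the $\Z\le2$ bounds become
\begin{equation}
|\lambda'_{1jk}|\le0.29\,\frac{m_{\su_{jL}}}{\rm TeV}\quad(j=1,2,3),\qquad
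|\lambda'_{1jk}|\le0.11\,\frac{m_{\sd_{kR}}}{\rm TeV}\quad(j=1,2).
\end{equation}
These hold simultaneously, with all other couplings free. For $ijk=122$, 123, 132 and 133 they are three to five times below the single-coupling LHC projections in table~\ref{limits}, although those projections include systematic errors. For the other five couplings the single-coupling projections are stronger.

The scenario of~\cite{bg} has five couplings $\lambda'_{1jk}=0.047$ with $j\le2$. If all squarks have a mass of 200~GeV, then $\sum_{n\in\sd}\xi_n\ge0.036$ at 160~GeV. Equation (\ref{main}) gives $V\ge0.023$, and hence $\Z\ge10$. One observable thus covers that scenario for every $\lambda$, slepton mass and decay width. For an isolated $\su$ coupling of this size, however, the guaranteed effect is less than one standard deviation.

Finally, we determine how much sensitivity cancellations can remove. A heavy squark ($z_n\to0$), alone and weakly coupled, rescales the untagged distribution by $1-\eta_i$, where $\eta_i=2a_n\xi_n/\Omega$ at $s_i$. Its significance is given by $\Z_0^2=\sum_iN_i\eta_i^2$. Now allow all other couplings, and let both luminosities grow in a fixed ratio while $\Z$ stays bounded. By (\ref{main}), all $T_{\tilde q}$ tend to zero. Equation (\ref{second}) then gives $-D_2(s_i)\ge\Omega\eta_i[1-o(1)]$, and (\ref{cs}) gives
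\begin{equation}
\Z^2\ge\frac7{160}\,\Z_0^2\,[1-o(1)].
\label{low}
\end{equation}

This bound is almost attained. Add a narrow $\tilde\nu_\tau$ with couplings $\lambda_{131}$ and $\lambda'_{333}$, which leave the squark terms unchanged. The SM density of $w=|\cos\theta|$ is $\frac34(1+w^2)$, and the sneutrino adds a constant $\frac34\kappa_i\ge0$ to it. Each run contributes to $\Z^2$ the amount
\[
\frac34N_i\int_0^1\frac{[\kappa_i-\eta_i(1+w^2)]^2}{1+w^2}\,dw
=N_i\Big(\eta_i^2-\frac32\eta_i\kappa_i+\frac{3\pi}{16}\kappa_i^2\Big).
\]
The minimum is $(1-3/\pi)N_i\eta_i^2$, at $\kappa_i=4\eta_i/\pi$. Since $S\propto s^2/(s-m_{\tilde\nu}^2)^2$, one choice of couplings reaches the minimum in both runs if
\[
\frac{m_{\tilde\nu}^2-s_1}{s_2-m_{\tilde\nu}^2}=\sqrt{\frac{a_n(s_2)}{r\,a_n(s_1)}} .
\]
This equation always has a solution between the two energies; for $\su$ exchange it is $m_{\tilde\nu}=198$~GeV. The worst case of $\Z^2/\Z_0^2$ therefore lies between $7/160$ and $1-3/\pi$. As $\Z_0\propto|y_n|^2$, the worst-case loss in coupling reach lies between
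\begin{equation}
(1-3/\pi)^{-1/4}=2.17\qquad{\rm and}\qquad(160/7)^{1/4}=2.19 .
\end{equation}
No analysis of these distributions can improve the coupling reach guaranteed by (\ref{low}) by as much as 1\%.

\section*{Conclusions}

The alternative between $b\bar b$ and single top signals depends on the pattern of $R$-parity violating couplings. We have replaced it by tree-level statements that hold for every pattern. An electron--quark--squark coupling forces a deviation of known sign and known minimal size in quark pair production, and separately in the Drell--Yan process. At high luminosity, giving up single-coupling dominance costs a factor of about 2.2 in the coupling reach of untagged dijets, and this factor is sharp to 1\%.

The FCC-ee numbers are projections, not limits from data. Reaching them requires radiative corrections and systematic errors on $M$ to be controlled to a few parts in $10^4$, which we have not studied.

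\end{document}
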